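# Nonrepetitive colouring by a single extremal choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld proved that every graph of maximum degree $\Delta$ has nonrepetitive choice number at most $\Delta^2+3\cdot2^{-2/3}\Delta^{5/3}+2^{2/3}\Delta^{4/3}$. We give a short proof with no induction and no auxiliary lemma. We take a vertex set that has the most nonrepetitive colourings relative to an exponential weight, and show that it is the whole vertex set. The same argument gives Rosenfeld's bounds for edge, total and weak total colourings. A small addition improves his weak total bound from $4.25\Delta$ to $3.1\Delta$.

## 1. Introduction

Graphs are finite and simple. A coloured sequence $x_1,\dots,x_{2t}$ is *repetitive* if $x_i$ and $x_{t+i}$ have the same colour for all $i\le t$. A vertex colouring is *nonrepetitive* if no path is repetitive. The *nonrepetitive choice number* $\pi_{\rm ch}(G)$ is the least $k$ such that $G$ has a nonrepetitive colouring from any lists of size $k$.

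**Theorem 1** (Rosenfeld [7, Theorem 3]). *Every graph $G$ of maximum degree $\Delta\ge1$ satisfies*
$$\pi_{\rm ch}(G)\le \Delta^2+\frac{3}{2^{2/3}}\Delta^{5/3}+2^{2/3}\Delta^{4/3}.$$

### Previous work

Alon, Grytczuk, Hałuszczak and Riordan [1] obtained an $O(\Delta^2)$ bound from the Lovász Local Lemma, and showed that $\Omega(\Delta^2/\log\Delta)$ colours can be necessary. Dujmović, Joret, Kozik and Wood [4] reached $\Delta^2+O(\Delta^{5/3})$ by entropy compression. Gonçalves, Montassier and Pinlou [5] refined this, and Bernshteyn [3] gave a proof through his Local Cut Lemma.

The simplest previous proof that I know is Rosenfeld's counting argument [7], as streamlined by Wood [11, §3.5] and by Wanless and Wood [10]. The latter also slightly improve the lower-order terms. Write $N(T)$ for the number of nonrepetitive colourings of $G[T]$ from the lists. These proofs have four steps:

1. Strengthen the theorem to $N(T)\ge\beta N(T-v)$ for every $T$ and every $v\in T$, and set up a strong induction.
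2. Encode each failed extension of a colouring by erasing half of a repetitive path.
3. Bound the number of encodings by applying the inductive hypothesis along a chain of subgraphs.
4. Subtract the failed extensions to recover the hypothesis.

### What is new

We keep step 2, which is Rosenfeld's count and uses the erasure rule of [4]. We replace the other three steps by one choice: *let $S$ maximise $N(S)/\beta^{|S|}$.*

The only estimate on $N$ that we need then holds by definition, and it bounds successful and failed extensions alike. There is no invariant to maintain and no chain of subgraphs. The count is made once, for one set and one vertex. We also split paths into an odd arm and an even arm, which makes the sum over paths the square of a geometric series.

Section 2 is the complete proof. It gives Theorem 1 in the sharper form of [10], including the exponential number of colourings. Section 3 derives the other bounds of [7]. Section 4, which is not needed for any of these, proves the new bound $3.1\Delta$.

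Choosing a set that optimises a ratio is a familiar device elsewhere, for example in Petridis's proof of Plünnecke's inequality [6] and in the reduction to spread families for sunflowers [2]. I have not seen it used for this problem. The choice of parameters in Section 2 follows [7, 10].

## 2. The proof

**Theorem 2.** *Let $G=(V,E)$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Let $s>0$ and $\beta=(\Delta-1)^2(1+1/s)$. If every vertex has a list of $k$ colours, where*
$$k\ge\beta+\Delta(1+s)^2,$$
*then $G$ has at least $\beta^{|V|}$ nonrepetitive colourings from these lists.*

**Proof.** For $T\subseteq V$, let $N(T)$ be the number of nonrepetitive colourings of $G[T]$ from the lists. Choose $S\subseteq V$ maximising $N(S)/\beta^{|S|}$, so that
$$N(T)\le\beta^{|T|-|S|}N(S)\qquad\text{for all }T\subseteq V. \tag{1}$$
Since $N(\emptyset)=1$, we have $N(S)\ge\beta^{|S|}>0$. It remains to show that $S=V$.

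Suppose that $v\notin S$. There are $kN(S)$ colourings of $S\cup\{v\}$ that are nonrepetitive on $S$. By (1), at most $\beta N(S)$ of them are nonrepetitive. Each of the others has a repetitive path $P$ through $v$.

As $P$ has an odd number of edges, $v$ splits it into an arm with $2i+1$ edges and an arm with $2j$ edges, where $i,j\ge0$. Tracing the odd arm first, we see that there are at most $\Delta(\Delta-1)^{2i+2j}$ such paths.

Fix $P$. Its half containing $v$ consists of $v$ and $i+j$ vertices of $S$, and copies the colours of the other half. So the colouring is determined by its restriction to the remaining $|S|-i-j$ vertices of $S$. That restriction is nonrepetitive, so by (1) there are at most $\beta^{-i-j}N(S)$ possibilities.

Add these bounds and divide by $N(S)$. Only finitely many pairs $(i,j)$ occur, so
$$k<\beta+\Delta\sum_{i,j\ge0}\left(\frac{(\Delta-1)^2}{\beta}\right)^{i+j}. \tag{2}$$
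The ratio in parentheses is $s/(1+s)$. Hence the right side equals $\beta+\Delta(1+s)^2$, a contradiction. ∎

**Proof of Theorem 1.** If $\Delta=1$, lists of size two suffice. If $\Delta\ge2$, then $(\Delta-1)^2+\Delta+1\le\Delta^2$, so Theorem 2 gives
$$\pi_{\rm ch}(G)\le\beta+\Delta(1+s)^2+1\le\Delta^2+\left(\frac{\Delta^2}{s}+\Delta s^2\right)+2\Delta s.$$
For $s=(\Delta/2)^{1/3}$, these are the three terms in Theorem 1. ∎

**Remarks.**

(a) Rosenfeld's stronger inductive statement [7, Lemma 4] also follows. The derivation of (2) works for any $\beta>0$. Take $s=(\Delta/2)^{1/3}$ and $\beta=\Delta(\Delta-1)(1+1/s)$. Each pair $(i,j)\ne(0,0)$ then contributes at most $(\Delta-1)(s/(1+s))^{i+j}$ to (2). So the right side of (2) is at most $\beta+(\Delta-1)(1+s)^2+1$, which is his list size. Thus $S=V$, and (1) gives his conclusion $N(V)\ge\beta N(V-v)$.

(b) The introductory example of [7], that lists of size four suffice for a path, is obtained by maximising over initial segments only. Take $\beta=2$ and let $v$ be the vertex after $S$. The count becomes $4<2+\sum_{i\ge0}2^{-i}$, a contradiction. (Rosenfeld [8] has since shown, with computer assistance, that lists of size three suffice.)

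## 3. Edge and total colourings

### The same argument with weights

Let $X$ be a finite set whose elements have lists of size $k$. Let $\mathcal P$ be a family of nonempty sequences of even length, each consisting of distinct elements of $X$. We identify a sequence with its reverse.

A colouring of $T\subseteq X$ from the lists is *good* if no member of $\mathcal P$ contained in $T$ is repetitive. Let $N(T)$ count the good colourings of $T$.

Give each element a weight $w(x)>0$, and put $w(T)=\prod_{x\in T}w(x)$. For $x\in P\in\mathcal P$, let $P_x$ be the half of $P$ containing $x$. Define
$$c(x)=w(x)\Bigl(1+\sum_{P\ni x}\frac1{w(P_x)}\Bigr).$$

**Lemma 3.** *If $S\subseteq X$ maximises $N(S)/w(S)$, then $N(S)>0$ and $S$ contains every $x$ with $c(x)<k$. In particular, if $c(x)<k$ for all $x$, then $X$ has a good colouring.*

**Proof.** Comparison with the empty set gives $N(S)>0$. Let $x\notin S$ and $U=S\cup\{x\}$. A colouring of $U$ that is good on $S$ is either good or has a repetitive $P\ni x$. In the second case, it is determined by $P$ and its good restriction to $U\setminus P_x$. By maximality,
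$$kN(S)\le N(U)+\sum_{P:\ x\in P\subseteq U}N(U\setminus P_x)\le c(x)N(S).\qquad∎$$

Criteria of this type are proved by induction in [7, 10].

### The bounds

Now let $X=V\cup E$. We consider three kinds of sequences of distinct elements:

- *vertex-paths*, as above;
- *edge-paths*, the edge sequences of trails (as in [7], a vertex may be revisited);
- *mixed paths*, in which vertices and edges alternate and consecutive elements are incident.

Forbidding repetitive edge-paths defines the choice number $\pi'_{\rm ch}$. Forbidding repetitive mixed paths defines the weak total choice number $\pi_{\rm T_wch}$. Forbidding all three kinds defines the total choice number $\pi_{\rm Tch}$. The total versions go back to Schreyer and Škrabuľáková [9].

**Theorem 4.** *Let $G$ have maximum degree $\Delta\ge1$. Then:*

1. $\pi'_{\rm ch}(G)\le\pi_{\rm Tch}(G)\le\Delta^2+3\cdot2^{-1/3}\Delta^{5/3}+2^{4/3}\Delta^{4/3}+2\Delta+1$;
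2. $\pi_{\rm T_wch}(G)\le6\Delta$;
3. $\pi_{\rm T_wch}(G)\le\lceil4.25\Delta\rceil$ *if $\Delta\ge100$.*

This contains Theorems 5, 7 and 9 and Corollary 11 of [7]. There, part 3 assumes $\Delta\ge300$. Part 1 appears there with the larger term $8\Delta^{4/3}$ in place of $2^{4/3}\Delta^{4/3}+2\Delta$, along with a remark that the coefficient 8 can be lowered.

**Proof.** If $\Delta=1$, each component has at most three elements, so lists of size three suffice. Let $\Delta\ge2$. The number of sequences with $2t$ elements through a given element is bounded as follows.

| | vertex-paths | edge-paths | mixed paths |
|---|---|---|---|
| through a vertex | $t\Delta^{2t-1}$ | $0$ | $t\Delta^t$ |
| through an edge | $0$ | $2t(\Delta-1)^{2t-1}$ | $2t\Delta^{t-1}$ |

To see this, orient the sequence so that the given element is in the first half, and choose its position in $t$ ways. If it is an edge, choose its direction in two ways. Then grow the sequence outwards. Each new edge traversed has at most $\Delta$ choices, or $\Delta-1$ in an edge-path, and it determines the next vertex. Note that a mixed path with $2t$ elements has exactly $t$ edges.

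*Part 1.* The first inequality is immediate. Each row of the table sums to at most $2t\Delta^{2t-1}$. With the constant weight $\Delta^2(1+1/s)$, we get
$$c(x)\le\Delta^2(1+1/s)+2\Delta\sum_{t\ge1}t\Bigl(\frac{s}{1+s}\Bigr)^{t-1}=\Delta^2(1+1/s)+2\Delta(1+s)^2.$$
Take $s=(\Delta/4)^{1/3}$ and apply Lemma 3 with the least integer $k$ exceeding this value.

*Part 2.* Every element lies in at most $t\Delta^t$ mixed paths with $2t$ elements. With the constant weight $3\Delta$,
$$c(x)\le3\Delta+\Delta\sum_{t\ge1}t\,3^{1-t}=\tfrac{21}{4}\Delta<6\Delta.$$

*Part 3.* As in [7], we treat vertices and edges differently. Give vertices weight $\Delta$ and edges weight $a\Delta$, where $a>1$. A half with $t$ elements contains at least $\lfloor t/2\rfloor$ edges, so its weight is at least $\Delta^ta^{\lfloor t/2\rfloor}$. Put
$$\sigma_a=\sum_{t\ge1}t\,a^{-\lfloor t/2\rfloor}=\sum_{j\ge0}(4j+1)a^{-j}=\frac{a(a+3)}{(a-1)^2}.$$
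For every vertex $v$ and edge $e$, the table gives
$$c(v)\le(1+\sigma_a)\Delta,\qquad c(e)\le a\Delta+2a\sigma_a. \tag{3}$$
For $a=4$ we have $\sigma_4=28/9$. Thus $c(v)\le37\Delta/9<4.25\Delta$, and $c(e)<4\Delta+25\le4.25\Delta$ when $\Delta\ge100$. ∎

## 4. A better weak total bound

So far we have compared $S$ only with its subsets and with one superset. But a maximiser can be compared with every set. This allows us to keep the new vertex and erase only edges, which have larger weight.

**Theorem 5.** *Every graph $G$ of maximum degree $\Delta\ge280$ satisfies $\pi_{\rm T_wch}(G)\le\lceil3.1\Delta\rceil$.*

**Proof.** Let $k=\lceil3.1\Delta\rceil$, and let $\mathcal P$ consist of the mixed paths with an even number of elements. Give vertices weight $\Delta$ and edges weight $3\Delta$, and let $S$ maximise $N(S)/w(S)$. Since $\sigma_3=9/2$, (3) gives $c(e)\le3\Delta+27<k$. By Lemma 3, $N(S)>0$ and $S$ contains every edge.

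Suppose that a vertex $v$ is not in $S$. Consider the $kN(S)$ colourings of $U=S\cup\{v\}$ that are good on $S$. Every repetitive path in such a colouring contains $v$. Write $2t(P)$ for the number of elements of $P$.

First count the colourings that have a repetitive $P$ with $t(P)=2j$ even. The half $P_v$ has weight $(3\Delta^2)^j$. Erasing it as before bounds the number of these colourings by
$$\Delta N(S)\sum_{j\ge1}\frac{2j\Delta^{2j}}{(3\Delta^2)^j}=1.5\,\Delta N(S).$$

In each remaining colouring, every repetitive $P$ has $t(P)$ odd. Each of its $t(P)$ edges therefore copies the colour of a vertex in the other half. Take a maximal, possibly empty, family $F$ of pairwise edge-disjoint repetitive paths, and erase the colours on their edge set $E(F)$. What remains is good, because $F$ is maximal. Together with $F$ it determines the original colouring, because no vertex was erased.

By the choice of $S$,
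$$N(U\setminus E(F))\le\Delta N(S)\prod_{P\in F}(3\Delta)^{-t(P)}.$$
Summing over all possible $F$, and using $1+z\le e^z$, bounds the number of remaining colourings by
$$\Delta N(S)\prod_{\substack{P\ni v\\ t(P)\text{ odd}}}\bigl(1+(3\Delta)^{-t(P)}\bigr)\le\Delta N(S)\exp\Bigl(\sum_{t\text{ odd}}t\,3^{-t}\Bigr)=e^{15/32}\Delta N(S).$$
Since $e^{15/32}<1.6$, the two counts give $k<3.1\Delta$, a contradiction. Hence $S=V\cup E$. ∎
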